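\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\FS}{\mathsf{FS}^{c}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
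\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lp}[1]{{}^{\perp}#1}

\title[Factorization systems determine derived categories]{Factorization systems determine the derived category of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18A32, 14F08 (primary), and 18N60, 51A10 (secondary)}
\keywords{Factorization system, normal torsion theory, $t$-structure, cellular class, derived category, reconstruction}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension at least two over an algebraically closed field. We consider the poset of those factorization systems on its derived category that are generated by compact objects, together with the subset of normal torsion theories, that is, of $t$-structures. We prove that this order-theoretic datum determines the ground field, the triangulated category and its model. More precisely, every isomorphism with the corresponding datum of a stable $\infty$-category with finite-dimensional graded Hom spaces is induced by an equivalence, which is unique up to isomorphism. In particular, the autoequivalence group of the derived category is the automorphism group of a poset with a marked subset. No tensor product, no assumption on the canonical bundle and no restriction on the characteristic is needed.
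\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Factorization systems have long been used to organize the localizations of a category. Cassidy, H\'ebert and Kelly \cite{CHK} related them to reflective subcategories, and Rosick\'y and Tholen \cite{RT} studied the \emph{normal torsion theories}, which in an abelian category are the torsion pairs. In a stable $\infty$-category the normal torsion theories are the $t$-structures, by a theorem of Fiorenza and Loregian \cite{FL}.

Loregian and Virili \cite{LV} proved the same statement for triangulated categories and for stable derivators. They also showed that the factorization systems of a stable $\infty$-category, of its derivator and of its homotopy category correspond to one another. A stable homotopy theory therefore has a poset of factorization systems, with a marked subset of $t$-structures, and this marked poset does not depend on the model in which it is computed.

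The present paper is about the converse question: \emph{how much of the homotopy theory does the marked poset remember?}

The classical classification theorems suggest that it remembers little. The compactly generated $t$-structures on the derived category of a commutative noetherian ring depend only on the topological space underlying its spectrum \cite{AJS,Sta}. Likewise, the thick tensor ideals of perfect complexes on a scheme depend only on its topological space \cite{Tho}. The spectra of Balmer \cite{Bal} and Matsui \cite{Mat,IM} do recover schemes, but there a poset of subcategories supplies only the space, and the functions come from morphisms of the category. The theorem of Bondal and Orlov \cite{BO} also starts from the linear category.

We show that for projective varieties the marked poset remembers everything, and that a small part of it is enough. For a small stable $\infty$-category $\bC$, let $\FS(\Ind\bC)$ be the poset of the factorization systems on $\Ind\bC$ generated by maps $0\to c$ with $c$ compact. In \S\ref{sec:fs} we identify it with the lattice $\Cl(\T)$ of subcategories of the homotopy category $\T$ of $\bC$ that are closed under cones, finite sums and summands. These are the finite analogues of the closed classes of Dror Farjoun \cite{DF}, studied for chain complexes by Kiessling \cite{Kie1,Kie2}. The normal torsion theories correspond to the classes that are also closed under extensions. We call an isomorphism between two such posets \emph{admissible} if it restricts to a bijection between the normal torsion theories. It is not required to commute with the shift.

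Our first result, proved in \S\ref{sec:bricks}, involves no geometry. The terms \emph{proper}, \emph{brick} and \emph{semibrick} are explained at the end of this introduction and in Definition \ref{def:brick}.
\begin{quote}
\textbf{Theorem I:} Let $\T$ and $\T'$ be proper triangulated categories over algebraically closed fields $k$ and $k'$. An admissible isomorphism $\Cl(\T)\to\Cl(\T')$ induces a bijection $B\mapsto B'$ on bricks, compatible with the shift, and for each semibrick $\{A,B\}$ a collineation
\[
\PP\Hom(A,B[1])\longrightarrow \PP\Hom(A',B'[1]).
\]
In particular $k\cong k'$ as soon as one of the spaces $\Hom(A,B[1])$ has dimension at least three.
\end{quote}

On a variety, these projective spaces include the complete linear systems of sufficiently ample divisors. In \S\ref{sec:equiv} we assemble the collineations into an isomorphism of homogeneous coordinate rings, and from it we build an equivalence. In \S\ref{sec:rigid} we prove that this equivalence agrees with the given isomorphism on the whole poset. Together these steps give the main result.
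\begin{quote}
\textbf{Theorem II:} Let $X$ be a smooth projective variety of dimension at least two over an algebraically closed field. Let $\bC$ be a stable $\infty$-category whose homotopy category is proper over some algebraically closed field. Then the following map is bijective:
\[
\left\{\begin{smallmatrix}\text{equivalences }\Dqc(X)\to\Ind\bC\\ \text{up to isomorphism}\end{smallmatrix}\right\}
\longrightarrow
\left\{\begin{smallmatrix}\text{admissible isomorphisms}\\ \FS(\Dqc(X))\to\FS(\Ind\bC)\end{smallmatrix}\right\}.
\]
\end{quote}
The category $\bC$ is not assumed to be smooth, to come from geometry, or to be linear at the $\infty$-categorical level. Thus the marked poset distinguishes $X$ from every twisted or noncommutative proper space whose derived category is not equivalent to that of $X$. Since equivalences preserve compact objects, the left-hand side can also be read as the set of equivalences $\D^b(X)\to\bC$.

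\begin{quote}
\textbf{Theorem III:} Let $X$ be as in Theorem II.
\begin{enumerate}
\item The group of admissible automorphisms of $\FS(\Dqc(X))$ is the group of isomorphism classes of autoequivalences of the $\infty$-category $\D^b(X)$.
\item If $\omega_X$ or $\omega_X^{-1}$ is ample, this group is $(\Pic X\times\Z)\rtimes\Aut X$, where $\Aut X$ is the automorphism group of the abstract scheme $X$. In this case, a smooth projective variety over an algebraically closed field whose marked poset is isomorphic to that of $X$ is isomorphic to $X$ as a scheme.
\end{enumerate}
\end{quote}
For $X=\PP^d_k$ the group is $\Z^2\times \mathrm{P\Gamma L}_{d+1}(k)$, so Theorem II can be seen as a derived form of the fundamental theorem of projective geometry.

Several ingredients come from earlier work. The labelling of covering relations by bricks is modelled on the theory of torsion classes in length categories \cite{BCZ,DIRRT}. The use of projective geometry on linear systems to recover a variety is familiar from the work of Bogomolov and Tschinkel and of Koll\'ar, Lieblich, Olsson and Sawin; see \cite{KLOS}. The construction of a functor from an ample sequence follows \cite{BO,LO}. Theorem II implies that the triangulated category $\D^b(X)$ has a unique model, but that consequence is already known \cite{LO,Ant}.

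Some hypothesis on the dimension is needed, because for a point the poset is a chain that does not depend on the field. We do not treat curves. We also leave open whether the marking can be omitted, and whether the $t$-structures alone suffice in Theorem II.

\medskip
\paragraph{\bf Notation and terminology.}
Varieties are irreducible, and their points are closed points. We write $\D^b(X)$ both for the stable $\infty$-category of bounded coherent complexes and for its homotopy category. For $X$ smooth and projective, $\Dqc(X)=\Ind\D^b(X)$. Equivalences of $\infty$-categories are not assumed to be linear. Factorization systems are meant in the sense of \cite[\S5.2.8]{HTT} and are ordered by inclusion of their left classes.

The shift is denoted by $[1]$. We put $\Hom^n(E,F)=\Hom(E,F[n])$, and expressions such as $\Hom^{\le n}$ denote the corresponding direct sums. A triangulated category is \emph{proper} over $k$ if it is essentially small, $k$-linear and idempotent complete, and $\bigoplus_n\Hom^n(E,F)$ is finite-dimensional for all $E,F$. Such a category is Krull--Schmidt. Subcategories are full and closed under isomorphisms. In a poset, $b$ \emph{covers} $a$ if $a<b$ and nothing lies strictly between them.

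\section{Factorization systems generated by compact objects}\label{sec:fs}

\subsection{Closed classes}
Let $\T$ be an essentially small, idempotent complete triangulated category.

\begin{definition}[closed classes and preaisles]
A \emph{closed class} in $\T$ is a subcategory that contains $0$ and is closed under finite sums, summands and cones. A \emph{preaisle} is a closed class that is also closed under extensions. We write $\Cl(\T)$ for the complete lattice of closed classes, $\gen{S}$ for the closed class generated by a set $S$, and $\overline Z$ for the smallest preaisle containing a closed class $Z$.
\end{definition}

A closed class is stable under $[1]$. Hence $\overline Z$ is the closure of $Z$ under extensions and summands. Every object of $\gen S$ lies in $\gen{S_0}$ for some finite $S_0\subseteq S$.

\begin{lemma}\label{lem:cone}
Let $Z$ be a closed class. The cone of any map $w\to z$ with $w\in\overline Z$ and $z\in Z$ lies in $Z$. In particular $\overline Z[1]\subseteq Z$.
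\end{lemma}
\begin{proof}
Consider the objects $w$ such that every map from $w$ to an object of $Z$ has its cone in $Z$. They include $Z$ and are closed under summands. Let $w'\to w\to w''$ be a triangle whose outer terms have this property, and let $f\colon w\to z$ with $z\in Z$. Then $z_1=\cone(w'\to z)$ lies in $Z$. By the octahedral axiom $\cone f$ is the cone of a map $w''\to z_1$, so it lies in $Z$.
\end{proof}

Suppose now that $\T$ is the homotopy category of a stable $\infty$-category $\bC$. For any set $S$ of objects of $\bC$, the maps $0\to c$ with $c\in S$ generate a factorization system $(\E_S,\M_S)$ on $\Ind\bC$ \cite[5.5.5.7]{HTT}. These systems form the poset $\FS(\Ind\bC)$. The following translation is formal.

\begin{proposition}\label{prop:dictionary}
The assignment $Z\mapsto(\E_Z,\M_Z)$ is an isomorphism $\Cl(\T)\to\FS(\Ind\bC)$. It identifies the preaisles with the normal torsion theories in $\FS(\Ind\bC)$.
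\end{proposition}
\begin{proof}
The class $\M_S$ consists of the maps $f$ such that $\Map(c,f)$ is an equivalence for all $c\in S$. This condition on $c$ is stable under colimits and retracts, so $\M_S=\M_{\gen S}$ and the assignment is surjective.

A closed class $Z$ is closed under finite colimits in $\bC$. Hence $\Ind Z$ is a coreflective subcategory of $\Ind\bC$, and $\M_Z$ consists of the maps inverted by the coreflection $\gamma$. If $0\to u$ is in $\E_Z$, lifting it against $\gamma u\to u$ shows that $u$ is a retract of $\gamma u$. Thus
\[
\{u\mid (0\to u)\in\E_Z\}=\Ind Z,
\]
and the objects of $\bC$ in this class are those of $Z$. This proves the first claim.

If $(\E_Z,\M_Z)$ is a normal torsion theory, then $\Ind Z$ is the aisle of a $t$-structure \cite{FL,LV}, so $Z$ is closed under extensions. Conversely, let $Z$ be a preaisle and let $u\to v\to w$ be a fibre sequence with $u,w\in\Ind Z$. To see that $v\in\Ind Z$ we may assume $w\in Z$, by writing $w$ as a filtered colimit. If $u$ is the filtered colimit of objects $u_j\in Z$, then $w\to u[1]$ factors through some $u_j[1]$, and $v$ is a filtered colimit of extensions of objects of $Z$. So $\Ind Z$ is the aisle of a $t$-structure \cite[1.4.4.11]{HA}, with $\gamma=\tau^{\le0}$. The maps inverted by $\tau^{\le0}$ form the right class of the associated normal torsion theory \cite{FL,LV}.
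\end{proof}

From now on we work with closed classes. An isomorphism of posets $\Phi\colon\Cl(\T)\to\Cl(\T')$ is \emph{admissible} if it restricts to a bijection on preaisles. It then satisfies $\Phi(\overline Z)=\overline{\Phi Z}$.

\subsection{A Nakayama lemma}
Let $\T$ be proper and let $W$ be a preaisle. A morphism is a \emph{$W$-epi} if its cone lies in $W$. Sums and composites of $W$-epis are $W$-epis. For $e\in W[-1]$, let $\Gen_W(e)$ consist of the objects that receive a $W$-epi from $e^r$ for some $r\ge0$.

\begin{lemma}\label{lem:nak}
Let $c,e\in W[-1]$, with $c$ indecomposable and not in $W$.
\begin{enumerate}
\item $\Gen_W(e)$ is a closed class. It contains $W\vee\gen e$.
\item Every $W$-epi $c^r\to c$ has an invertible component.
\item If $c\in\Gen_W(e)$ and $e\in\Gen_W(c)$, then $c$ is a summand of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The class $\Gen_W(e)$ contains $W$ and $e$, is closed under sums, and is contained in $W[-1]$. If $g_1\to g_2\to g_3$ is a triangle with $g_1,g_2\in\Gen_W(e)$, then $g_2\to g_3$ is a $W$-epi. So is the projection of $g_2$ onto any summand.

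(2) Otherwise all components lie in the radical of $\End(c)$, which is nilpotent. Iterating the map gives a $W$-epi $c^{r^n}\to c$ that is zero. Its cone has $c$ as a summand, so $c\in W$.

(3) Apply (2) to a composite of $W$-epis $c^s\to e^r\to c$.
\end{proof}

\section{Bricks and their extensions}\label{sec:bricks}
In this section $\T$ and $\T'$ are proper over algebraically closed fields $k$ and $k'$, and $\Phi\colon\Cl(\T)\to\Cl(\T')$ is an admissible isomorphism.

\subsection{Bricks as covering relations}
\begin{definition}[bricks and semibricks]\label{def:brick}
For $B\in\T$, let $\lp B$ be the preaisle $\{E\mid\Hom^{\le0}(E,B)=0\}$. We call $B$ a \emph{brick} if $\End(B)=k$ and $\Hom^{<0}(B,B)=0$. A finite set of bricks is a \emph{semibrick} if $A\in\lp B$ for any two distinct members $A,B$.
\end{definition}

We use the following standard fact about simple-minded collections; see \cite[\S\S1.2--1.3]{BBD} and \cite{AN,KY}. The thick subcategory generated by a semibrick $S$ has a bounded $t$-structure with aisle $\overline{\gen S}$. Its heart $\cH(S)$ is the extension closure of $S$. It is an abelian category of finite length objects, and its simple objects are the members of $S$. In particular, a brick $B$ is determined by the preaisle $\overline{\gen B}$.

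\begin{lemma}\label{lem:cover}
Let $W$ be a preaisle and let $c$ be an indecomposable object with $c[1]\in W$. Then $W\vee\gen c$ covers $W$ if and only if $c$ is a brick and $W\subseteq\lp c$. In that case $W\vee\gen c$ consists of the objects $w\oplus c^a$ with $w\in W$.
\end{lemma}
\begin{proof}
Suppose that $c$ is a brick and $W\subseteq\lp c$. In a map $w_1\oplus c^a\to w_2\oplus c^b$, the component $w_1\to c^b$ is zero and the component $c^a\to c^b$ is a scalar matrix. After splitting off an isomorphism we may assume that this matrix is zero. The cone is then $\cone(w_1\oplus c^a\to w_2)\oplus c^b$, and its first summand lies in $W$. So the objects $w\oplus c^a$ form a closed class, which clearly covers $W$.

Conversely, suppose that $W\vee\gen c$ covers $W$, so that $c\notin W$. Let $f\colon u\to c$ be either a map with $u\in W$ or a non-invertible endomorphism of $c$. Let $p\colon c\to e$ be the map to its cone. Then $e\notin W$: in the first case because $W$ is closed under extensions, and in the second by Lemma \ref{lem:nak}(2). Therefore $c\in W\vee\gen e$, and there is a $W$-epi $e^r\to c$. The map $p$ is also a $W$-epi, so Lemma \ref{lem:nak}(2) shows that $p$ is a split monomorphism. Hence $f=0$. It follows that $W\subseteq\lp c$, that $\Hom^{<0}(c,c)=0$, and that $\End(c)$ is a finite-dimensional division algebra, hence equal to $k$.
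\end{proof}

\begin{proposition}\label{prop:bricks}
There is a bijection $B\mapsto B'$ between the isomorphism classes of bricks of $\T$ and of $\T'$ such that
\[
\Phi\gen B=\gen{B'},\qquad (B[n])'\cong B'[n],\qquad \Phi(\lp B)=\lp{B'}.
\]
In particular, semibricks correspond to semibricks.
\end{proposition}
\begin{proof}
We claim that a closed class $Z$ is generated by a brick if and only if it has a largest proper closed subclass $W$ and this $W$ is a preaisle.

If $Z=\gen B$ for a brick $B$, put $W=\overline{\gen{B[1]}}$. Then $W\subseteq\lp B$, and $W\subseteq Z$ by Lemma \ref{lem:cone}. By Lemma \ref{lem:cover}, $B$ is the only indecomposable object of $Z$ outside $W$. So $W$ is the largest proper subclass, and $Z$ determines $B$.

Conversely, given $Z$ and $W$, choose an indecomposable $c\in Z\setminus W$. Then $Z=\gen c$. If $c[1]\notin W$, then $\gen c=\gen{c[1]}$, and so $\gen c=\gen{c[n]}$ for all $n\ge0$. This is impossible, since $c[n]\in\lp c$ for large $n$. Hence $c[1]\in W$, and $c$ is a brick by Lemma \ref{lem:cover}.

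The claim gives the bijection. Applying $\Phi$ to $W$ gives $\overline{\gen{(B[1])'}}=\overline{\gen{B'[1]}}$, so $(B[1])'\cong B'[1]$. Finally, let $Z$ be any closed class and put $W_1=\overline{Z\vee\gen{B[1]}}$. By Lemma \ref{lem:cover}, $Z\subseteq\lp B$ if and only if $W_1\vee\gen B$ covers $W_1$. This condition is preserved by $\Phi$ and by $\Phi^{-1}$.
\end{proof}

\subsection{The projective space of extensions}
Let $\{A,B\}$ be a semibrick with two members. For $0\ne e\in\Hom^1(A,B)$, define $N_e$ by the triangle
\[
B\longrightarrow N_e\longrightarrow A\xrightarrow{\ e\ }B[1].
\]
A \emph{collineation} is a bijection of projective spaces that induces a bijection between their linear subspaces.

\begin{proposition}\label{prop:ext}
There is a collineation $\PP\Hom^1(A,B)\to\PP\Hom^1(A',B')$, $[e]\mapsto[e']$, such that $(N_e)'\cong N_{e'}$. In particular $\dim_k\Hom^1(A,B)=\dim_{k'}\Hom^1(A',B')$.
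\end{proposition}
\begin{proof}
Put $\cH=\cH(A,B)$. A brick $N$ lies in $\cH$ if and only if $N\in\overline{\gen{A,B}}$ and $A[1],B[1]\in\lp N$. For bricks $N_1,N_2$ of $\cH$ we have $\Hom(N_1,N_2)=0$ if and only if $N_1\in\lp{N_2}$. By Proposition \ref{prop:bricks}, $N\mapsto N'$ is therefore a bijection between the bricks of $\cH$ and those of $\cH(A',B')$, and it preserves and reflects the vanishing of $\Hom$.

Let $\cN$ be the set of bricks $N\not\cong A$ of $\cH$ such that $\Hom(N,A)\ne0$ and such that $N,A,B$ are the only bricks of $\cH$ in $\gen{N,A,B}$. The bijection takes $\cN$ onto the analogous set for $\{A',B'\}$. It remains to recover $\PP\Hom^1(A,B)$ from $\cN$ and the vanishing of $\Hom$.

For $N,Q\in\cH$ we have
\begin{equation}\label{eq:quot}
Q\in\gen{N,A,B}\iff Q\text{ is a quotient in $\cH$ of some }(N\oplus A\oplus B)^r.
\end{equation}
The implication from right to left is Lemma \ref{lem:cone}. The other is Lemma \ref{lem:nak}(1) with $W=\overline{\gen{A,B}}[1]$.

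Call an object $N\in\cH$ \emph{thin} if its socle is $B$ and $N/B\in\cH(A)$. A map between thin objects that vanishes on the socle has its image in $\cH(A)$, and so is zero. Hence non-zero maps between thin objects are injective, and thin objects are bricks.

\emph{Step 1: every $N\in\cN$ is thin.} The brick $N$ is not simple and has $A$ as a quotient. So $A$ is not a subobject of $N$, hence $B$ is a subobject, and hence $B$ is not a quotient. Let $N_1\subseteq N$ be the smallest subobject with $N/N_1\in\cH(A)$. It is non-zero and has no quotient $A$, so $N_1/N_2\cong B$ for some $N_2\subset N_1$. Let $Q$ be the quotient of $N/N_2$ by its largest subobject in $\cH(A)$. Then $Q$ is thin, and it is neither $A$ nor $B$. By \eqref{eq:quot} and the definition of $\cN$, we get $Q\cong N$.

\emph{Step 2: universal extensions lie in $\cN$.} For a non-zero subspace $U\subseteq\Hom^1(A,B)$, let
\[
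0\to B\to N_U\to A\otimes U\to0
\]
be the universal extension. It is thin, and $N_{ke}=N_e$. Consider a simple subobject of $N_U^r\oplus A^a\oplus B^b$. If it has a non-zero component in $A^a\oplus B^b$, it is a summand. Otherwise, after an automorphism of $N_U^r$, it is the socle of one copy of $N_U$. In both cases the quotient is again a sum of copies of $N_U$, $A$ and $B$. By induction on length the same holds for all quotients, and \eqref{eq:quot} gives $N_U\in\cN$.

\emph{Step 3: points and subspaces.} For $N\in\cN$, let $U(N)$ be the image of the connecting map $\Hom(A,N/B)\to\Hom^1(A,B)$. It is non-zero by Step 1, and $U(N_U)=U$. Moreover $\Hom(N_e,N)\ne0$ if and only if $e\in U(N)$. So $N_e$ determines $[e]$. The objects $N_e$ are exactly the members of $\cN$ that receive no non-zero map from any other member, because such maps are injective and $N_e$ has length two. The non-empty linear subspaces of $\PP\Hom^1(A,B)$ are exactly the sets $\{[e]\mid\Hom(N_e,N)\ne0\}$ with $N\in\cN$. Both descriptions are preserved by $N\mapsto N'$.
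\end{proof}

\begin{proof}[Proof of Theorem I]
Combine Propositions \ref{prop:bricks} and \ref{prop:ext} with the fundamental theorem of projective geometry \cite[Thm.~2.26]{Art}. It says that a collineation between the projective spaces of two vector spaces of dimension at least three is induced by a bijection that is semilinear over an isomorphism of the ground fields.
\end{proof}

\section{Construction of the equivalence}\label{sec:equiv}

\begin{setting}\label{setting}
Let $X$ be a smooth projective variety of dimension $d\ge2$ over an algebraically closed field $k$. Fix a very ample line bundle $\cO(1)$ such that $H^1(X,\cO(-m))=0$ for all $m\ge1$. It exists by Serre duality and Serre vanishing. Put $L_m=\cO(m)$, and let $\D^{\le n}\subseteq\D^b(X)$ be the standard aisles.
\end{setting}

In this section $\bC$ is as in Theorem II, its homotopy category $\T$ is proper over $k'$, and $\Phi\colon\Cl(\D^b(X))\to\Cl(\T)$ is admissible.

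\begin{lemma}\label{lem:aisle}
For every $i\in\Z$ we have $\D^{\le0}=\gen{L_m\mid m<i}$.
\end{lemma}
\begin{proof}
An object $E\in\D^{\le0}$ has a resolution in degrees $\le0$ by finite sums of the $L_m$ with $m<i$. Let $P_n$ be the part of the resolution in degrees $\ge-n$. It is an iterated cone, so it lies in $\gen{L_m\mid m<i}$. For large $n$ the cone of $P_n\to E$ is $K[n+1]$ with $K$ a coherent sheaf, and $\Hom(E,K[n+1])=0$ because $X$ is smooth. So $E$ is a summand of $P_n$.
\end{proof}

\subsection{The homogeneous coordinate ring}
Let $i<j$. By the choice of $\cO(1)$, the pair $\{L_i[1],L_j\}$ is a semibrick. We have $\Hom^1(L_i[1],L_j)=\Hom(L_i,L_j)$, a space of dimension at least three, and $N_s=\cone s$. Proposition \ref{prop:ext} and the fundamental theorem of projective geometry give a field isomorphism $\sigma_{ij}\colon k\to k'$ and a $\sigma_{ij}$-semilinear bijection
\begin{equation}\label{eq:theta}
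\theta=\theta_{ij}\colon\Hom(L_i,L_j)\to\Hom(L_i',L_j'),\qquad (\cone s)'\cong\cone\theta(s)\quad(s\neq 0).
\end{equation}
We are free to multiply each $\theta_{ij}$ by a non-zero scalar. By Proposition \ref{prop:bricks},
\begin{equation}\label{eq:vanish}
\Hom(L_j',L_i')=0\ \text{ for }i<j,\qquad\Hom^{<0}(L_m',L_n')=0\ \text{ for all }m,n.
\end{equation}

Next we evaluate morphisms at points. For $x\in X$ put $S_x=(\cO_x)'$. Since $d\ge2$, the pair $\{L_m,\cO_x[-1]\}$ is a semibrick. By Proposition \ref{prop:ext}, $\Hom(L_m',S_x)$ is one-dimensional. Choose a generator $p_{m,x}$ of it. For $f\colon L_i'\to L_j'$ define $f(x)\in k'$ by
\[
p_{j,x}\circ f=f(x)\,p_{i,x}.
\]
This value is linear in $f$ and multiplicative under composition. Also $f(x)\ne0$ if and only if $\cone f\in\lp{S_x}$, because $\Hom^{<0}(L'_m,S_x)=0$. In the same way, a section $s$ does not vanish at $x$ if and only if $\cone s\in\lp{\cO_x}$. So \eqref{eq:theta} gives
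\begin{equation}\label{eq:zero}
\theta(s)(x)=0\iff s(x)=0.
\end{equation}
If $s_1(x)\ne0$, we can apply this to $s-\lambda s_1$ with $\lambda=(s/s_1)(x)$. We obtain
\begin{equation}\label{eq:ratio}
\theta(s)(x)=\sigma_{ij}\big((s/s_1)(x)\big)\cdot\theta(s_1)(x).
\end{equation}

\begin{proposition}\label{prop:ring}
The isomorphisms $\sigma_{ij}$ are all equal to a single $\sigma$. The maps $\theta_{ij}$ can be rescaled so that $\theta(t)\theta(s)=\theta(ts)$ for all $s\colon L_i\to L_j$ and $t\colon L_j\to L_l$ with $i<j<l$.
\end{proposition}
\begin{proof}
By Bertini's theorem, a general section of a positive power of $\cO(1)$ has an integral divisor. Suppose that $s$ and $t$ have distinct integral divisors $D_s$ and $D_t$, and write $\theta(t)\theta(s)=\theta(v)$. By \eqref{eq:zero}, the zero set of $v$ is $D_s\cup D_t$. So $v$ has divisor $aD_s+bD_t$ with $a,b\ge1$, and comparing degrees gives $a=b=1$. Hence $\theta(t)\theta(s)$ is a non-zero multiple of $\theta(ts)$.

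Now take $s$, $s_1$ and $t$ with distinct integral divisors. Evaluate the two resulting proportionalities at a point $x$ where $ts_1$ does not vanish, and divide one by the other. By \eqref{eq:ratio}, there is a constant $\kappa$ such that $\sigma_{ij}(\lambda)=\kappa\,\sigma_{il}(\lambda)$ for every value $\lambda=(s/s_1)(x)$. These values include all but finitely many elements of $k$. Both sides are additive, so the equation holds on all of $k$, and $\lambda=1$ gives $\kappa=1$. Thus $\sigma_{ij}=\sigma_{il}$. Varying $t$ instead of $s$ gives $\sigma_{jl}=\sigma_{il}$. This proves the first claim.

Fix $s_1$ and $t_1$ with distinct integral divisors, and write $\theta(t_1)\theta(s_1)=c_{ijl}\,\theta(t_1s_1)$. For arbitrary $s$ and $t$, formula \eqref{eq:ratio} shows that $\theta(t)\theta(s)-c_{ijl}\,\theta(ts)$ vanishes at every point where $t_1s_1$ does not. By \eqref{eq:zero} it is zero. Finally, choose a non-zero section $u$ of $\cO(1)$ and rescale the $\theta_{ij}$ so that
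\[
\theta_{ij}(u^{j-i})=\theta_{j-1,j}(u)\cdots\theta_{i,i+1}(u).
\]
Then all the constants $c_{ijl}$ are equal to $1$.
\end{proof}

\subsection{From the ring to the category}
Let $\cL\subset\D^b(X)$ be the additive category of finite sums of the $L_m$. It is the category of finitely generated graded free modules over $R=\bigoplus_mH^0(X,L_m)$. Let $s_0,\dots,s_n$ be a basis of $R_1$. Let $K(m)$ be the Koszul complex on this basis, placed in degrees $\le0$ and ending in $L_m$.

We need two standard facts. First, the stable $\infty$-category $\mathbf K^b(\cL)$ of bounded complexes is freely generated by the additive category $\cL$ \cite[\S7.4]{BCKW}. Second, $\D^b(X)$ is the idempotent completion of the quotient of $\mathbf K^b(\cL)$ by the thick subcategory generated by the $K(m)$. Indeed, $\Dqc(X)$ is the quotient of the derived category of graded $R$-modules by the complexes with torsion cohomology. These are generated by the $K(m)$, and one passes to compact objects by \cite{Nee}. The two facts give the following universal property.
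\begin{itemize}
\item[$(*)$] Restriction to $\cL$ identifies the $\infty$-category of exact functors $\D^b(X)\to\bC$ with that of the additive functors $\cL\to\bC$ whose exact extension to $\mathbf K^b(\cL)$ kills all the $K(m)$.
\end{itemize}

\begin{proposition}\label{prop:equiv}
There is an equivalence $F\colon\D^b(X)\to\bC$ with $FL_m\cong L_m'$ for all $m$ and $F\cO_x\cong S_x$ for all $x$.
\end{proposition}
\begin{proof}
\emph{Step 1: the functor.} By \eqref{eq:vanish}, the finite sums of the $L_m'$ span a subcategory of $\bC$ with discrete mapping spaces. So $\sigma$ and the $\theta_{ij}$ of Proposition \ref{prop:ring} define an additive functor $\cL\to\bC$. Let $F_0$ be its exact extension to $\mathbf K^b(\cL)$.

For $0\le a\le n$, let $W_a\subseteq\D^b(X)$ be the preaisle generated by the cones of the maps $s_a\colon L_{i-1}\to L_i$, $i\in\Z$. Its objects are supported on the divisor of $s_a$, so $\bigcap_aW_a=0$. In $\mathbf K^b(\cL)$, the complex $K(m)$ is an iterated extension of non-negative shifts of cones of $s_a$. By \eqref{eq:theta}, $F_0K(m)\in\Phi W_a$ for each $a$. Since $\bigcap_a\Phi W_a=\Phi(0)=0$, we get $F_0K(m)=0$. Now $(*)$ gives an exact functor $F$ with $FL_m=L'_m$ and $Fs=\theta(s)$.

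\emph{Step 2: higher extensions are torsion.} Let $\xi\colon L_i'\to L_j'[q]$ with $q\ge1$, and let $x\in X$. We claim that $\xi\circ\theta(s)=0$ for some $s\colon L_m\to L_i$ with $m<i$ and $s(x)\ne0$.

The class $U=\Phi(\D^{\le0})$ is a preaisle containing all the $L_m'$. So it contains the object $c$ in the triangle
\[
L_j'[q-1]\longrightarrow c\longrightarrow L_i'\xrightarrow{\ \xi\ }L_j'[q].
\]
By Lemma \ref{lem:aisle}, $U=\gen{L_m'\mid m<i}$. By Lemma \ref{lem:nak}(1), there is a $U[1]$-epi $e\to c$, where $e$ is a finite sum of objects $L_m'$ with $m<i$. The map $c\to L_i'$ is a $U[1]$-epi too. So the composite $g\colon e\to L_i'$ is a $U[1]$-epi, and $\xi g=0$. Now $U[1]=\gen{L'_m[1]\mid m<i}$ is contained in $\lp{S_x}$, and therefore $p_{i,x}\circ g\ne0$. Some component $\theta(s)$ of $g$ thus has a non-zero value at $x$. The claim follows from \eqref{eq:zero}.

\emph{Step 3: $F$ is an equivalence.} Let $G\colon\Ind\bC\to\Dqc(X)$ be right adjoint to the extension of $F$. For any $Q\in\Dqc(X)$, the cohomology sheaf $H^q(Q)$ is the sheaf associated with the graded $R$-module $\bigoplus_m\Hom^q(L_{-m},Q)$. For $Q=GFL_j$ this module is $\bigoplus_m\Hom^q(L'_{-m},L_j')$. It vanishes for $q<0$ by \eqref{eq:vanish}. For $q>0$ its associated sheaf vanishes by Step 2. For $q=0$ the functor $F$ identifies it with $R(j)$. So the unit $L_j\to GFL_j$ is invertible. The $L_j$ generate $\D^b(X)$ as a thick subcategory, and hence $F$ is fully faithful.

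The largest closed class of $\D^b(X)$ is generated by the objects $L_m[q]$ with $m,q\in\Z$. Applying $\Phi$, we see that $\T$ is generated by the $L_m'[q]$. So $F$ is essentially surjective.

\emph{Step 4: points.} The admissible automorphism $\Psi=F^{-1}\Phi$ fixes every $\gen{L_m}$, and hence $\D^{\le0}$ and $\D^{\le-1}$. Let $P=F^{-1}S_x$ be the brick that it assigns to $\cO_x$. Then $P\in\D^{\le0}$ and $\D^{\le-1}\subseteq\lp P$, so $P$ is a sheaf. All the spaces $\Hom(L_m,P)$ are one-dimensional, so $P\cong\cO_y$ for some point $y$. By \eqref{eq:zero}, the sections of $\cO(1)$ vanishing at $y$ are those vanishing at $x$. Hence $y=x$.
\end{proof}

\section{Rigidity}\label{sec:rigid}
We stay in Setting \ref{setting}. Let $\Gamma$ be the group of admissible automorphisms of $\Cl(\D^b(X))$ that fix every $\gen{L_m}$ and every $\gen{\cO_x}$. By Proposition \ref{prop:equiv}, $F^{-1}\Phi\in\Gamma$. We prove that $\Gamma$ is trivial, treating first the sheaves of rank one and then all complexes.

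By Proposition \ref{prop:bricks} and Lemma \ref{lem:aisle}, the elements of $\Gamma$ fix every $\D^{\le n}$, and $\Gamma$ is stable under conjugation by the shift.

\subsection{Sheaves of rank one}
\begin{lemma}\label{lem:rankone}
Let $M$ be a line bundle and let $Y\subset X$ be a reduced closed subscheme of codimension at least two, possibly empty. Every $\Psi\in\Gamma$ fixes $\gen{I_Y\otimes M}$.
\end{lemma}
\begin{proof}
Write $B\mapsto B'$ for the permutation of bricks induced by $\Psi$. It preserves and reflects the following properties.
\begin{enumerate}
\item[(a)] $B$ is a sheaf. This means that $B\in\D^{\le0}$ and $\D^{\le-1}\subseteq\lp B$.
\item[(b)] The point $x$ is outside the support of $B$. This means that $B$ lies in the $\Psi$-invariant class $Z_x=\bigcap_n\lp{(\cO_x[n])}$.
\item[(c)] The sheaf $B$ is torsion-free. This means that $Z_x\cap\D^{\le0}\subseteq\lp B$ for all $x$.
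\item[(d)] The sheaf $B$ is locally free at $x$. By the Auslander--Buchsbaum formula, this means that $\cO_x[1-d]\in\lp B$.
\item[(e)] The sheaf $B$ is locally free of rank $r$ at $x$. This follows from (d) and Proposition \ref{prop:ext}, applied to the semibrick $\{B,\cO_x[-1]\}$.
\end{enumerate}

In particular $M'$ is a line bundle. For large $m$ the pair $\{L_{-m}[1],M\}$ is a semibrick. Proposition \ref{prop:ext} and (b) give a bijection between the linear systems $|M(m)|$ and $|M'(m)|$ that preserves supports. An integral divisor $D$ of the first system goes to a multiple $aD$ with $a\ge1$, so $\deg M'(m)\ge\deg M(m)$. The inverse bijection gives the opposite inequality. Hence $a=1$ and $M'\cong M$. So all line bundles are fixed.

Now let $B=I_Y\otimes M$. It is a brick, and it fails to be locally free exactly along $Y$. By (a)--(e), $B'\cong J\otimes M_1$, where $M_1$ is a line bundle and $J$ is an ideal with zero set $Y$. From $\Hom(B,M)\ne0$ we get $\Hom(B',M)\ne0$, and so $\Hom(M_1,M)\ne0$. From $\Hom(B',M_1)\ne0$ we get $\Hom(B,M_1)\neq0$, and so $\Hom(M,M_1)\ne0$. Thus $M_1\cong M$.

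Since $Y$ is reduced, $J\subseteq I_Y$, and therefore $\Hom(B',B)\ne0$. The same conclusion holds for $\Psi^{-1}$, and applying $\Psi$ to it gives $\Hom(B,B')\ne0$. A map $I_Y\otimes M\to J\otimes M$ extends to an endomorphism of $M$, which is a scalar. Hence $I_Y\subseteq J$, and $B'\cong B$.
\end{proof}

We also need the classical Bourbaki sequence; compare \cite{Kle}. We recall the argument, to make clear that it works in every characteristic.

\begin{lemma}\label{lem:bourbaki}
Let $E$ be a vector bundle of rank $r\ge1$. For $m\ll0$ there is an exact sequence
\[
0\to L_m^{r-1}\to E\to I_Y\otimes M\to0,
\]
with $M$ and $Y$ as in Lemma \ref{lem:rankone}.
\end{lemma}
\begin{proof}
We may assume $r\ge2$. For $m\ll0$, the global sections of $E\otimes L_m^{-1}$ generate its $1$-jets at every point. Among the $r\times(r-1)$ matrices, those of rank $r-2$ form a smooth locus of codimension $2$, and those of smaller rank form a locus of codimension $6$ (empty if $r=2$). The $1$-jets at a point that meet the first locus non-transversally have codimension $2+(d-1)>d$.

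A dimension count now shows that a general map $L_m^{r-1}\to E$ degenerates along a subscheme $Y$ that is empty, or of pure codimension two and generically smooth. By the Hilbert--Burch theorem \cite[Thm.~20.15]{Eis}, the map is injective, its cokernel is $I_Y$ twisted by a line bundle, and $Y$ is Cohen--Macaulay. Hence $Y$ is reduced.
\end{proof}

\subsection{Arbitrary complexes}
A general complex is not a brick, so \S\ref{sec:bricks} says nothing about it. The next lemma allows us to control an object $E$ through the cone of a map $L_m^a\to E$.

\begin{lemma}\label{lem:recover}
Let $C$ be a brick in a proper triangulated category, and let $Z\subseteq\lp C$ be a closed class. Let $E\to z\to w$ be a triangle with $E\in\lp C$ and $w\in\cH(C)$. If $z\in Z\vee\gen{C[-1]}$, then $E\in Z\vee\gen C$.
\end{lemma}
\begin{proof}
Put $Z_0=(Z\vee\gen C)\cap\lp C$. This is a closed class containing $Z$. By Lemma \ref{lem:cone}, it contains the cone of every map from an object of $\cH(C)$ to an object of $Z_0$.

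Consider triangles $u\to y\to v$ with $u\in\lp C$ and $v\in\cH(C)$. Since $\Hom^{\le0}(\lp C,\cH(C))=0$, every map between the middle terms of two such triangles extends uniquely to a map of triangles \cite[1.1.9]{BBD}. In particular $y$ determines $u$. Also $\Hom(y,C[-1])=0$. Call $y$ \emph{good} if it sits in such a triangle with $u\in Z_0$.

Good objects are closed under sums and, by the uniqueness just noted, under summands. They are also closed under cones. Indeed, for a map $y_1\to y_2$ of good objects, the $3\times3$ lemma gives a triangle
\[
\cone(u_1\to u_2)\longrightarrow\cone(y_1\to y_2)\longrightarrow\cone(v_1\to v_2).
\]
Let $K$ and $Q$ be the kernel and cokernel of $v_1\to v_2$ in $\cH(C)$. By the octahedral axiom, the fibre of $\cone(y_1\to y_2)\to Q$ is the cone of a map $K\to\cone(u_1\to u_2)$, so it lies in $Z_0$. The octahedral axiom also shows that the cone of any map from $C[-1]^a$ to a good object is good.

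It follows that the objects $y\oplus C[-1]^a$ with $y$ good form a closed class. To check closure under cones, consider a map $y_1\oplus C[-1]^a\to y_2\oplus C[-1]^b$. As in Lemma \ref{lem:cover}, we may assume that its component to $C[-1]^b$ is zero. Its cone is then the sum of $C[-1]^b$ and the cone of a map $C[-1]^a\to\cone(y_1\to y_2)$, and the latter cone is good.

This closed class contains $Z$ and $C[-1]$, so it contains $z$. Since $\Hom(z,C[-1])=0$, the object $z$ is good. Hence $E\in Z_0$.
\end{proof}

\begin{theorem}\label{thm:rigid}
The group $\Gamma$ is trivial.
\end{theorem}
\begin{proof}
Every closed class is a join of classes $\gen E$ with $E$ indecomposable, so it is enough to show that $\Gamma$ fixes these. Define the \emph{length} of a non-zero object as the least $\ell$ such that it is represented by a complex of vector bundles in $\ell+1$ consecutive degrees. The length is the width of the Tor-amplitude, so it does not increase on passing to summands. We use induction on the length $\ell$ of $E$.

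Since $\Gamma$ is stable under conjugation by the shift, we may assume that $E$ is a complex of vector bundles $V^{-\ell}\to\dots\to V^0$. By the minimality of $\ell$ we have $H^0(E)\ne0$. Put $W=\D^{\le-1}$.

\emph{Step 1: the image of $\gen E$.} The class $\gen E$ is not the join of its proper closed subclasses. Otherwise $E\in\gen e$, where $e$ is a finite sum of objects of such subclasses. Lemma \ref{lem:nak}(3) would then make $E$ a summand of one of these objects, which is absurd. So $\gen E$ has a largest proper closed subclass, and the same is true of $\Psi\gen E$ for any $\Psi\in\Gamma$. Hence $\Psi\gen E=\gen{E'}$ for an indecomposable $E'$, and $E'\in\D^{\le0}$.

\emph{Step 2: a simpler object.} For $m\ll0$ put $L=L_m$. By Serre duality and Serre vanishing, $\Hom^j(E,L)=0$ for $j<d$. Since $d\ge2$, this gives $E\in\lp{(L[1])}$. We choose a triangle
\[
E\longrightarrow z\longrightarrow L[1]^a
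\]
such that $\Gamma$ fixes $\gen z$. If $\ell=0$, we take the triangle given by Lemma \ref{lem:bourbaki} and apply Lemma \ref{lem:rankone}. If $\ell\ge1$, we choose a surjection $L^a\to V^0$ and let $z$ be the cone of $L^a\to V^0\to E$. Then $z$ is a complex of vector bundles in degrees $[-\ell,0]$ whose last differential is surjective. So its indecomposable summands have length less than $\ell$, and the induction hypothesis applies to them.

\emph{Step 3: comparison.} Let $\Psi\in\Gamma$. We have $z\in\gen E\vee\gen L$, and $\Psi$ fixes $\gen z$, $\gen L$ and $\lp{(L[1])}$. So $z\in\Psi\gen E\vee\gen L$ and $\Psi\gen E\subseteq\lp{(L[1])}$. Lemma \ref{lem:recover}, with $C=L[1]$, gives
\[
\gen E\subseteq\Psi\gen E\vee\gen{L[1]}.
\]
The same inclusion holds for $\Psi^{-1}$. Applying $\Psi$ to it gives
\[
\Psi\gen E\subseteq\gen E\vee\gen{L[1]}.
\]
Since $L[1]\in W$, Lemma \ref{lem:nak}(1) shows that $E\in\Gen_W(E')$ and $E'\in\Gen_W(E)$. By Lemma \ref{lem:nak}(3), $E$ is a summand of $E'$. So $E\cong E'$.
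\end{proof}

\subsection{The main theorems}
\begin{proof}[Proof of Theorem II]
By Proposition \ref{prop:dictionary} we may work with closed classes and with equivalences $\D^b(X)\to\bC$. Given an admissible isomorphism $\Phi$, let $F$ be the equivalence of Proposition \ref{prop:equiv}. Then $F^{-1}\Phi\in\Gamma$, so $F$ induces $\Phi$ by Theorem \ref{thm:rigid}. This proves surjectivity.

For injectivity, let $H$ be an autoequivalence of $\D^b(X)$ that fixes every closed class. A brick $B$ is the only indecomposable generator of $\gen B$, so $HB\cong B$. Choose isomorphisms $HL_m\cong L_m$. For $i<j$, the functor $H$ then acts on $\Hom(L_i,L_j)$ by an additive bijection. We have $\cone(Hs)\cong\cone s$, so $Hs$ and $s$ have the same divisor and are proportional. An additive map that preserves every line of a vector space of dimension at least two is a scalar. Call this scalar $c_{ij}$. It follows that $H$ is the identity on each $\End(L_m)$, and that $c_{ij}c_{jl}=c_{il}$. After rescaling the chosen isomorphisms, all the $c_{ij}$ are equal to $1$. So the restriction of $H$ to $\cL$ is isomorphic to the inclusion, and $H$ is isomorphic to the identity by $(*)$.
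\end{proof}

\begin{proof}[Proof of Theorem III]
Part (1) is the case $\bC=\D^b(X)$ of Theorem II.

For (2), let $X'$ be a smooth projective variety over an algebraically closed field $k'$. Let $F\colon\D^b(X)\to\D^b(X')$ be the equivalence constructed from an admissible isomorphism. For $\lambda\in k$, the natural endomorphisms $F(\lambda\cdot\mathrm{id})$ and $\sigma(\lambda)\cdot\mathrm{id}$ of $F$ agree on $\cL$, so they agree everywhere by $(*)$. Thus $F$ is $k$-linear on homotopy categories when $X'$ is regarded as a $k$-variety through $\sigma$. If $\omega_X$ or $\omega_X^{-1}$ is ample, then $X\cong X'$ as $k$-varieties by \cite[Thm.~2.5]{BO}.

Taking $X'=X$, we see that every autoequivalence becomes $k$-linear after composition with an automorphism of the abstract scheme $X$. The $k$-linear exact autoequivalences of the triangulated category $\D^b(X)$ form the group $(\Pic X\times\Z)\rtimes\Aut_kX$ \cite[Thm.~3.1]{BO}, and they all lift to the $\infty$-category. By Theorem II, an autoequivalence of the $\infty$-category is determined by its action on isomorphism classes of objects. This gives the stated group.
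\end{proof}

\end{document}
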